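\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,times,amsmath,amssymb,bbm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cW}{{\cal W}}
\newcommand{\one}{{\mathbbm 1}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ep}{{\rm ep}}
\newcommand{\out}{{\rm out}}
\newcommand{\wh}{\widehat}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
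\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Har}{Har}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}
\title{On entropy production and error exponents\\ of finitely correlated states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
We study the discrimination of two repeated interaction processes, in particular of a process and its time reversal, when the probes are stored and measured collectively. If the final measurement includes the system and its purification, we prove the quantum Chernoff and Hoeffding bounds and a local Fluctuation Theorem under a single, generic irreducibility assumption. For the probes alone, whose state is finitely correlated, we obtain the same results and the differentiability of the entropic pressure under an additional rank condition. The lower factorization property is not needed. Without the rank condition the theory fails: the Chernoff exponent of two locally faithful, mixing finitely correlated states need not exist, and when it exists it cannot in general be approximated by an algorithm.}

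\tableofcontents

\section{Introduction}

\subsection{Historical perspective}

For memoryless quantum sources, the rate at which two hypotheses can be told apart is known. The Stein exponent is the relative entropy~\cite{HP1}. The Chernoff and Hoeffding exponents are Legendre-type transforms of the R\'enyi functional $\alpha\mapsto\log\tr(A^{1-\alpha}B^\alpha)$~\cite{ACM,NS,Ha,Na}. Jak\v si\'c, Ogata, Pillet and Seiringer~\cite{JOPS} connected this theory with nonequilibrium statistical mechanics. When the second hypothesis is the time reversal of the first, the R\'enyi functional generates the cumulants of the entropy production, and the error exponents measure how fast the arrow of time becomes visible.

The basic model of a source with memory is a finite quantum system which scatters a stream of probes. Benoist, Jak\v si\'c, Pautrat and Pillet~\cite{BJPP} treated the case where each probe is measured as soon as it leaves the system. Under an irreducibility assumption they proved that the entropic pressure is differentiable on $]0,1[$, determined the Chernoff and Hoeffding exponents, and obtained a local Fluctuation Theorem. The latter was made global in~\cite{CJPS}, and many examples are analyzed in~\cite{BCJP}. In all these works the record of the experiment is a classical stochastic process.

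If the probes are stored, they can be measured together, and the best collective measurement sets the limit for every detection scheme. The state of the probes is then a finitely correlated state in the sense of Fannes, Nachtergaele and Werner~\cite{FNW}. Hypothesis testing of such states was taken up in 2007 by Hiai, Mosonyi and Ogawa~\cite{HMO1,HMO2}. They showed that the local density matrices always satisfy $\gamma_{T+T'}\le C\gamma_T\otimes\gamma_{T'}$, which gives the achievability half of the Chernoff bound. For optimality they had to assume either the reverse inequality, called the lower factorization property, or the differentiability of the limiting R\'enyi functional. Lower factorization fails already for Markov chains with a forbidden transition, and~\cite{HMO2} raises the problem of doing without it. Differentiability has since been obtained for quasi-free fermions, by explicit computation~\cite{MHOF,MM}. For finitely correlated states the problem has, to our knowledge, remained open.

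This paper gives an answer in two parts. The irreducibility assumption of~\cite{BJPP} has a natural quantum form, and it yields the Chernoff and Hoeffding bounds and the local Fluctuation Theorem as soon as the system is measured along with the probes. If the system is discarded, the same conclusions hold for a large class of states, but not for all. There are irreducible examples in which the Chernoff exponent of the arrow of time does not exist, and a family in which it encodes the Post correspondence problem. Under the same assumptions, neither can happen for a classical record.

\subsection{Setting}

Let $\cH$ be a Hilbert space of dimension $d<\infty$, and let $\cB$ be the space of linear operators on $\cH$ with the Hilbert--Schmidt inner product. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$. Let $\cA$ be an alphabet with $\ell$ letters and $\cK=\cc^\cA$ the Hilbert space of a probe.

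A {\em process} $(V,\rho)$ consists of a density matrix $\rho$ on $\cH$ and a family $V=\{V_{a,j}\}_{a\in\cA,j\in J}\subset\cB$ with $\sum_{a,j}V_{a,j}^*V_{a,j}=\one$. Here $J$ is a set of $N<\infty$ {\em labels}. At each time step the isometry
\[
\cH\ni h\mapsto\sum_{a,j}V_{a,j}h\otimes\ket a\otimes\ket j\in\cH\otimes\cK\otimes\cc^J
\]
is applied. The probe $\cK$ is kept and the factor $\cc^J$ is lost to the environment. The following assumption is in force throughout.
\begin{quote}
{\bf Assumption (A)} $\rho>0$ and $\sum_{a,j}V_{a,j}\rho V_{a,j}^*=\rho$.
\end{quote}

We regard $\cB$ as the Hilbert space of the system and a reference copy of it, so that $\rho^{1/2}\in\cB$ is a purification of $\rho$. For $\omega\in\cA^T$ and $\bj\in J^T$ let $V_{\omega,\bj}=V_{\omega_T,j_T}\cdots V_{\omega_1,j_1}$, and set
\begin{equation}\label{states}
\psi_\bj=\sum_{\omega\in\cA^T}\ket\omega\otimes V_{\omega,\bj}\rho^{1/2}\in\cK^{\otimes T}\otimes\cB,\qquad
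\varrho_T=\sum_{\bj\in J^T}\kb{\psi_\bj}{\psi_\bj},\qquad
\gamma_T=\tr_\cB\varrho_T.
\end{equation}
The {\em joint state} $\varrho_T$ describes everything that has not been lost after $T$ steps. The {\em output state} $\gamma_T$ describes the probes. The $\gamma_T$ are the local density matrices of a $C^*$-finitely correlated state, and every such state arises in this way~\cite{FNW}. The process is {\em primitive} if for some $T$ the operators $V_{\omega,\bj}$ span $\cB$. The correlations of its output then decay exponentially~\cite{FNW,SPWC}.

\begin{quote}
{\bf Example 1. Instruments.} The diagonal of $\gamma_T$ is the law of $T$ repeated measurements with the instrument $\Phi_a[Y]=\sum_jV_{a,j}^*YV_{a,j}$. We call the process {\em classical} if for each label $j$ there is at most one letter $a$ with $V_{a,j}\neq0$. Then $\gamma_T$ is diagonal, and we recover the setting of~\cite{BJPP}.
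\end{quote}
\begin{quote}
{\bf Example 2. Unitary scattering.} Each probe arrives in a state $\sum_jp_j\kb{u_j}{u_j}$, with $p_j>0$ and orthonormal $u_j\in\cK$, and interacts with the system through a unitary $U$ on $\cH\otimes\cK$. Then $V_{a,j}=p_j^{1/2}\bra aU\ket{u_j}$.
\end{quote}
\begin{quote}
{\bf Example 3. Erasure.} Given a process, add a letter $*$ to the alphabet and replace each probe, with probability $\epsilon\in\,]0,1[$, by $\ket*$. The new process has the operators $(1-\epsilon)^{1/2}V_{a,j}$ and $V_{*,(a,j)}=\epsilon^{1/2}V_{a,j}$.
\end{quote}

We compare $(V,\rho)$ with a second process $(\wh V,\wh\rho\,)$ having the same $\cH$ and $\cA$. All objects attached to it carry a hat. The case of main interest is the {\em time reversal}~\cite{Cr,BJPP} associated with an involution $\theta$ of $\cA$,
\begin{equation}\label{reversal}
\wh V_{a,j}=\rho^{1/2}V_{\theta(a),j}^*\rho^{-1/2},\qquad\wh\rho=\rho.
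\end{equation}
Let $\Theta_T$ be the antiunitary involution which maps $\ket{\omega_1\cdots\omega_T}$ to $\ket{\theta(\omega_T)\cdots\theta(\omega_1)}$, extended to $\cK^{\otimes T}\otimes\cB$ by $Y\mapsto Y^*$ on $\cB$. Then~\eqref{reversal} gives $\wh\psi_{j_1\cdots j_T}=\Theta_T\psi_{j_T\cdots j_1}$, so that
\begin{equation}\label{theta}
\wh\varrho_T=\Theta_T\varrho_T\Theta_T,\qquad\wh\gamma_T=\Theta_T\gamma_T\Theta_T.
\end{equation}
Unless stated otherwise, the second process is arbitrary. We call $(\varrho_T,\wh\varrho_T)_{T\ge1}$ the {\em joint record} and $(\gamma_T,\wh\gamma_T)_{T\ge1}$ the {\em output record}.

\subsection{Two remarks}

{\bf Remark 1.} The classical theory rests on an idea of Feng~\cite{Fe}: by irreducibility, two words can be joined through a short word, chosen as a function of both, at a bounded cost in probability. A quantum record cannot be read in order to make this choice. We work instead on the side of the environment. There the R\'enyi functional and the error probability are described by maximizing a {\em linear} functional against submultiplicative quadratic forms, and linearity allows one fixed connector to serve for all pairs of blocks. Variational descriptions of the R\'enyi functional through quadratic forms go back to~\cite{Uh}. Our use of concatenation for lower bounds is in the spirit of the Ruelle--Lanford method of~\cite{CJPS}, and our proof of differentiability adapts Landau's argument against phase coexistence in one dimension.

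\head{Remark 2.} Liouville angles are used in the rotational instruments of~\cite{BCJP}. The encoding of the Post problem in matrix products is due to Paterson~\cite{Pa}, and was applied to the positivity of matrix product operators in~\cite{KGE}. What our counterexamples add is an interference mechanism through which a single small matrix element changes an exponential rate.

\subsection{Organization}

Section~\ref{s-def} fixes the notation. The results on the joint record are stated in Section~\ref{s-joint}, and those on the output record in Sections~\ref{s-out} and~\ref{s-neg}. They are proved in Sections~\ref{p-joint}, \ref{p-out} and~\ref{p-neg}, respectively.

\section{Results}

\subsection{Entropies and error exponents}\label{s-def}

Let $A,B\ge0$ be operators on a finite dimensional Hilbert space, with spectral projections $P_p$ and $Q_q$. Set
\begin{align*}
\Err(A,B)&=\min_{0\le\Pi\le\one}\tr\big(A(\one-\Pi)+B\Pi\big)=\tfrac12\big(\tr A+\tr B-\tr|A-B|\big),\\
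\Har(A,B)&=\sum_{p,q>0}\frac{pq}{p+q}\tr(P_pQ_q)=\min_Y\big(\|A^{1/2}(\one-Y)\|_2^2+\|YB^{1/2}\|_2^2\big).
\end{align*}
The last identity follows by minimizing separately over each matrix element of $Y$ between eigenbases of $A$ and $B$. Both functionals are symmetric, homogeneous of degree one, non-decreasing in $A$ and $B$, and additive over direct sums. They do not decrease under a partial trace. For $\alpha\in\,]0,1[$,
\begin{equation}\label{oneshot}
\Har(A,B)\le\Err(A,B)\le\tr(A^{1-\alpha}B^\alpha).
\end{equation}
The first inequality, a form of the Nussbaum--Szko\l a bound~\cite{NS,JOPS}, is obtained by taking for $Y$ an optimal projection $\Pi$.\footnote{Cheng and Liu~\cite{CL} have shown that it is sharp up to a factor $2$. We do not need this.} The second is the inequality of Audenaert et al.~\cite{ACM}. The right hand side of~\eqref{oneshot} is non-decreasing in $A$ and $B$, by the operator monotonicity of $x\mapsto x^\alpha$, and does not decrease under a partial trace~\cite{Uh}.

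Now let $(A_T,\wh A_T)_{T\ge1}$ be either record, with spectral projections $P_p$ and $\wh P_q$. In the state $A_T$, successive measurements of $A_T$ and $\wh A_T$ give the pair $(p,q)$ with probability $p\tr(P_p\wh P_q)$. We write $\PP$ and $\EE$ for this law and its expectation. The {\em entropy production} is the random variable
\[
\sigma_T=\log(p/q)\in\,]-\infty,\infty].
\]
Its law is the spectral measure of the relative modular Hamiltonian, as in~\cite{JOPS}. For the output of classical processes it is the entropy production of~\cite{BJPP}. For $\alpha\in[0,1]$ set
\[
Z_T(\alpha)=\EE\big[\e^{-\alpha\sigma_T};\sigma_T<\infty\big]=\sum_{p,q>0}p^{1-\alpha}q^\alpha\tr(P_p\wh P_q),\qquad e_T(\alpha)=\log Z_T(\alpha).
\]
The function $Z_T$ is continuous, log-convex and bounded by $1$. It equals $\tr(A_T^{1-\alpha}\wh A_T^\alpha)$ on $]0,1[$.

The {\em Chernoff exponents} $\underline c$ and $\overline c$ are the lower and upper limits of $\frac1T\log\Err(A_T,\wh A_T)$. For $r\ge0$, the lower {\em Hoeffding exponent} is
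\[
\underline h(r)=\inf\Big\{\liminf_{T\to\infty}\frac1T\log\tr(\wh A_T\Pi_T)\ \Big|\ \limsup_{T\to\infty}\frac1T\log\tr\big(A_T(\one-\Pi_T)\big)<-r\Big\},
\]
where the infimum is over all sequences of tests $0\le\Pi_T\le\one$. The upper exponent $\overline h(r)$ is defined with $\limsup$ in place of $\liminf$.

\subsection{Joint record: Hypothesis testing and Fluctuation Theorem}\label{s-joint}

For $j\in J$ and $k\in\wh J$ define a linear map on $\cB$ by
\[
M_{j,k}[Y]=\sum_{a\in\cA}\wh V_{a,k}YV_{a,j}^*.
\]
We name our assumptions after their counterparts in~\cite{BJPP}.
\begin{quote}
{\bf Assumption (C)} For some $\tau\ge1$, the products of $\tau$ maps $M_{j,k}$ span the space of all linear maps on $\cB$.
\end{quote}
For classical processes this is, up to a complex conjugation, the aperiodic version of the irreducibility criterion of~\cite[Proposition~2.6]{BJPP}. It implies that both processes are primitive. It can be decided by linear algebra, since $\tau$ can be bounded in terms of $d$~\cite{SPWC}, and it holds generically (Proposition~\ref{generic}).

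\begin{theorem}\label{main}
Suppose that Assumption {\rm(C)} holds. Then the joint record has the following properties.
\begin{enumerate}[{\rm(1)}]
\item The {\em entropic pressure} $e(\alpha)=\lim_{T\to\infty}\frac1Te_T(\alpha)$ exists for all $\alpha\in[0,1]$. It is finite, non-positive, convex and continuous. We set
\[
I(s)=-\min_{\alpha\in[0,1]}\big(\alpha s+e(\alpha)\big).
\]
\item For all $s\in\rr$,
\[
\lim_{T\to\infty}\frac1T\log\Err(\varrho_T,\e^{Ts}\wh\varrho_T)=-I(s).
\]
In particular $\underline c=\overline c=\min_{\alpha\in[0,1]}e(\alpha)$.
\item For all $r\ge0$,
\[
\underline h(r)=\overline h(r)=\inf_{\alpha\in]0,1]}\frac{(1-\alpha)r+e(\alpha)}\alpha.
\]
\item For every open set $O\subset\,]-\partial^-e(1),-\partial^+e(0)[$,
\[
\lim_{T\to\infty}\frac1T\log\PP\Big(\frac1T\sigma_T\in O\Big)=-\inf_{s\in O}I(s).
\]
\item If the second process is a time reversal of the first, then $e(\alpha)=e(1-\alpha)$, $I(-s)=I(s)+s$, and the Chernoff exponent is $e(\frac12)$.
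\end{enumerate}
\end{theorem}

No other preparation of the system does better. For a density matrix $\rho'$ on $\cH$, define $\varrho_T'$ and $\wh\varrho_T^{\,\prime}$ by~\eqref{states}, with $\rho'$ in place of both $\rho$ and $\wh\rho$.

\begin{proposition}\label{prep}
Suppose that Assumption {\rm(C)} holds. Then, for all $s\in\rr$,
\[
\lim_{T\to\infty}\frac1T\log\min_{\rho'}\Err(\varrho_T',\e^{Ts}\wh\varrho_T^{\,\prime})=-I(s),
\]
and the same limit is obtained with any fixed $\rho'>0$.
\end{proposition}

\noindent{\bf Remark 1.} Thus $e$ gives the optimal error exponents for discriminating the two channels from $\cH$ to $\cK^{\otimes T}\otimes\cH$ generated by $T$ steps, with arbitrary entangled inputs. When nothing is lost, i.e., $N=\wh N=1$, the joint states are pure and the problem reduces to computing one overlap~\cite{Mo}. Theorem~\ref{main} deals with the lossy case.

\head{Remark 2.} Suppose that both processes are as in Example~2, or that the first is and the second is its time reversal (then $\wh p_k=p_k$). The vectors $\psi_\bj$ are orthogonal, with $\|\psi_\bj\|^2=p_{j_1}\cdots p_{j_T}$, and likewise for the $\wh\psi_\bk$. By~\eqref{overlap} and~\eqref{mpq} below, $Z_T(\alpha)$ is a matrix element of the $T$-th power of the primitive completely positive map
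\[
S\mapsto\sum_{j,k}p_j^{-\alpha}\,\wh p_k^{\,\alpha-1}M_{j,k}SM_{j,k}^*.
\]
By~\cite{EHK}, $e(\alpha)$ is the logarithm of its spectral radius, so all exponents are explicit in this case.

\subsection{Output record: Error exponents and differentiability on $]0,1[$}\label{s-out}

We call a process {\em regular} if at least one of the following holds:
\begin{enumerate}[(a)]
\item it is classical;
\item $\varrho_l$ is invertible for some $l$;
\item $\gamma_l$ has rank $d^2N^l$ for some $l$.
\end{enumerate}
Since $\gamma_{2l}$ has rank at most $d^2N^{2l}$, a process of type (c) with $d>1$ never has the lower factorization property.
\begin{quote}
{\bf Assumption (D)} Either both processes are regular, or there are $l\ge1$ and a unit vector $\xi\in\cK^{\otimes l}$ such that $\xi\otimes\cB\subset\Ran\varrho_l\cap\Ran\wh\varrho_l$.
\end{quote}
The next assumption is needed only to identify the interval in the Fluctuation Theorem.
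\begin{quote}
{\bf Assumption (B)} $\Ran\gamma_T=\Ran\wh\gamma_T$ for all $T\ge1$.
\end{quote}
From now on $Z_T$ refers to the joint record and $Z_T^\out$ to the output record. We write $S(A|B)=\tr A(\log A-\log B)$.

\begin{theorem}\label{output}
Suppose that Assumptions {\rm(C)} and {\rm(D)} hold.
\begin{enumerate}[{\rm(1)}]
\item There is $C\ge1$ such that, for all large $T$ and all $\alpha\in[0,1]$,
\begin{equation}\label{gibbs}
C^{-1}\e^{Te(\alpha)}\le Z_T(\alpha)\le Z_T^\out(\alpha)\le C\e^{Te(\alpha)}.
\end{equation}
\item All the conclusions of Theorem~\ref{main} hold for the output record, with the same function $e$.
\item The function $e$ is differentiable on $]0,1[$.
\item If Assumption {\rm(B)} holds as well, then
\[
-\partial^+e(0)=\ep:=\lim_{T\to\infty}\frac1TS(\gamma_T|\wh\gamma_T)\in[0,\infty].
\]
For a time reversal, the Fluctuation Theorem therefore holds on $]-\ep,\ep[$.
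\end{enumerate}
\end{theorem}

\noindent{\bf Remark 1.} The second alternative in (D) implies (C). Indeed, for $Y_1,Y_2\in\cB$ it provides coefficients with $\sum_\bj x_\bj V_{\omega,\bj}=\xi_\omega Y_1$ and $\sum_\bk y_\bk\wh V_{\omega,\bk}=\xi_\omega Y_2$ for all $\omega\in\cA^l$, so the map $Y\mapsto Y_2YY_1^*$ lies in the span in question. Taking $\xi=\ket{*\cdots*}$, we see that the theorem applies to {\em any} two primitive processes subject to an arbitrarily weak erasure.

\head{Remark 2.} The proof of Part (3) also applies to two translation invariant states having both factorization properties of~\cite{HMO1} and non-orthogonal one-site marginals. In the notation of Section~\ref{p-joint}, one takes $\tau=0$, $\av W=\tr W$ and $n_\alpha(W)=\tr(W^*\wh\gamma_T^{-\alpha}W\gamma_T^{\alpha-1})$, for $W$ mapping $\Ran\gamma_T$ to $\Ran\wh\gamma_T$. Hence the limiting R\'enyi functional of such states is differentiable on $]0,1[$.

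\medskip
For fixed $d$, $\ell$ and $N$, the families $V$ form a connected real analytic manifold of isometries. We call a property {\em generic} if it holds outside a proper real analytic subset.

\begin{proposition}\label{generic}
Fix $d$, $\cA$, $\theta$ and $N\ge2$. A generic family $V$ is primitive, and together with its time reversal it satisfies Assumption {\rm(C)}. If $N>\ell$ or $N\le\ell/2$, it also satisfies Assumption {\rm(D)}. The same holds for a generic pair $(V,\wh V)$ with $N$ labels each.
\end{proposition}

\noindent{\bf Remark.} We do not know whether the conclusions of Theorem~\ref{output} hold generically when $\ell/2<N\le\ell$. Our Fluctuation Theorems are local, like the one obtained under irreducibility in~\cite{BJPP}. We do not prove a quantum version of the global theorem of~\cite{CJPS}.

\subsection{Output record: Non-existence and uncomputability}\label{s-neg}

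Assumption (D) is automatic for classical processes. The next result shows that in general it cannot be dropped, and that the failure cannot be repaired by changing the formula for the exponent.

We call a triple $(V,\rho,\theta)$ {\em admissible} if $(V,\rho)$ and its time reversal satisfy Assumption (C), and $\gamma_T\ge\epsilon^T\one$ for some $\epsilon>0$ and all $T$. The output state is then exponentially mixing, Assumption (B) holds, and the entropy production of the output record satisfies $|\sigma_T|\le T\log\epsilon^{-1}$. Theorem~\ref{main} applies to the joint record.

\begin{theorem}\label{negative}
\begin{enumerate}[{\rm(1)}]
\item There is an admissible triple whose output record satisfies
\[
\overline c-\underline c=\log2.
\]
For this record, $\frac1T\sigma_T$ does not satisfy a Large Deviation Principle with any rate function.
\item Consider the admissible triples for which the matrices $V_{a,j}$ have real algebraic entries and the output record satisfies $\underline c=\overline c$. There is no algorithm which, given such a triple, returns a rational number within $\frac13$ of this Chernoff exponent.
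\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} The output in these examples has two phases, in which entropy is produced at opposite rates. A window containing equal amounts of both would be hard to classify, except that a coherent side branch gives the hypothesis away. The amplitude of this branch is a matrix element $f(w)$ of the word $w$ separating the two phases. The error exponent therefore depends on how small $f$ can be.

\section{Joint record: Proofs}\label{p-joint}

Assumption (C) holds throughout this section. Let $X_T:\cc^{J^T}\to\cK^{\otimes T}\otimes\cB$ be the operator with columns $\psi_\bj$, and set $L_T=X_T^*X_T$. Then $\varrho_T=X_TX_T^*$, and $L_T$ is a density matrix, the transpose of the state of the environment. We drop the index $T$ when it is clear. For $Y,Y'\in\cB$ we shall use the identity
\begin{equation}\label{units}
\sum_{b,b'}\kb{b'Yb}{b'Y'b}=\av{Y',Y}\,\one_\cB,
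\end{equation}
where $b$ and $b'$ run over the matrix units.

\begin{lemma}\label{upper}
With $\kappa=\max(\tr\rho^{-1},\tr\wh\rho^{\,-1})$,
\[
L_{T+T'}\le\kappa\,L_T\otimes L_{T'},\qquad\gamma_{T+T'}\le\kappa\,\gamma_T\otimes\gamma_{T'},
\]
and the same holds for $\wh L$ and $\wh\gamma$.
\end{lemma}
\proof Define $\mu:\cB\otimes\cB\to\cB$ by $\mu(Y\otimes Y')=Y'\rho^{-1/2}Y$. By~\eqref{units}, $\|\mu\|^2=\tr\rho^{-1}$. Up to the order of the tensor factors, $X_{T+T'}=(\one\otimes\mu)(X_T\otimes X_{T'})$. This gives the first inequality. It also gives $\gamma_{T+T'}=\tr_{\cB\otimes\cB}\big((\one\otimes\mu^*\mu)(\varrho_T\otimes\varrho_{T'})\big)$, and hence the second one, which is the upper factorization property of~\cite{HMO1}.\qed

Let $\cW_T$ be the space of linear maps $W:\cc^{J^T}\to\cc^{\wh J^T}$, so that $\cW_{T+T'}=\cW_T\otimes\cW_{T'}$. For $W\in\cW_T$ and $\alpha\in[0,1]$ set
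\[
\av W=\tr(X^*\wh XW),\qquad n_\alpha(W)=\tr(W^*\wh L^{1-\alpha}WL^\alpha),
\]
with $L^0=\one$ and $\wh L^0=\one$. Let $E_p$ and $\wh E_q$ be the spectral projections of $L$ and $\wh L$, and put $W_{p,q}=\wh E_qWE_p$. Then
\begin{equation}\label{nalpha}
n_\alpha(W)=\sum_{p,q\ge0}p^\alpha q^{1-\alpha}\|W_{p,q}\|_2^2.
\end{equation}
For $S\subset\rr$ let $W_S$ be the sum of the $W_{p,q}$ with $p,q>0$ and $\log(p/q)\in S$, and let $Z_T(\alpha;S)=\EE[\e^{-\alpha\sigma_T};\sigma_T\in S]$.

\begin{lemma}\label{dual}
Let $\alpha\in\,]0,1[$, $S\subset\rr$ and $\lambda>0$.
\begin{enumerate}[{\rm(1)}]
\item For all $W\in\cW_T$ one has $\av W=\av{W_\rr}$ and $|\av{W_S}|^2\le Z_T(\alpha;S)\,n_\alpha(W_S)$.
\item If $Z_T(\alpha;S)>0$, there is $W=W_S$ with $\av W=1$ and $n_\alpha(W)=1/Z_T(\alpha;S)$.
\item For all $W\in\cW_T$ one has $|\av W|^2\le\Har(\varrho_T,\lambda\wh\varrho_T)\big(n_0(W)+\lambda^{-1}n_1(W)\big)$.
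\end{enumerate}
\end{lemma}
\proof Set $m_{p,q}=E_pX^*\wh X\wh E_q$. Since $XE_pX^*=pP_p$,
\begin{equation}\label{mpq}
\|m_{p,q}\|_2^2=pq\tr(P_p\wh P_q).
\end{equation}
Hence $\av W=\sum\tr(m_{p,q}W_{p,q})$ and
\[
Z_T(\alpha;S)=\sum_{\log(p/q)\in S}\frac{\|m_{p,q}\|_2^2}{p^\alpha q^{1-\alpha}},\qquad
\Har(\varrho_T,\lambda\wh\varrho_T)=\sum\frac{\|m_{p,q}\|_2^2}{q+\lambda^{-1}p},
\]
all sums being restricted to $p,q>0$. Parts (1) and (3) follow from~\eqref{nalpha} and the Cauchy--Schwarz inequality. For Part (2), take $W_{p,q}=p^{-\alpha}q^{\alpha-1}m_{p,q}^*/Z_T(\alpha;S)$ when $\log(p/q)\in S$.\qed

For $W\in\cW_T$ set $M(W)=\sum_{\bj,\bk}W_{\bk\bj}\,M_{j_T,k_T}\circ\cdots\circ M_{j_1,k_1}$, and let $Y_0=\wh\rho^{\,1/2}\rho^{1/2}\neq0$. Computing $\av{\psi_\bj,\wh\psi_\bk}$ from~\eqref{states} gives
\begin{equation}\label{overlap}
\av W=\tr\big(M(W)[Y_0]\big),\qquad M(W\otimes W')=M(W')\circ M(W).
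\end{equation}
Assumption (C) says that $M$ maps $\cW_\tau$ onto the space of all linear maps on $\cB$. If this holds for $\cW_T$, then $M(\cW_{T+1})$ contains every map of the form $M_{j,k}\circ F$, hence contains $M(\cW_T)$. So it holds for all $T\ge\tau$. In particular, for $T\ge\tau$ there is $W\in\cW_T$ with $\av W=1$, and $Z_T>0$ on $[0,1]$.

Fix $W_*\in\cW_\tau$ such that $M(W_*)[Y]=\tr(Y)Y_0$ for all $Y\in\cB$, and define
\[
W\star W'=W\otimes W_*\otimes W'\in\cW_{T+\tau+T'}\qquad(W\in\cW_T,\ W'\in\cW_{T'}).
\]
The next lemma is our substitute for the lower factorization property.

\begin{lemma}\label{glue}
Let $K=\max(1,\kappa^2\|W_*\|_2^2)$. For all $W$, $W'$ and $\alpha\in[0,1]$,
\begin{gather}
n_\alpha(W\otimes W')\le\kappa\,n_\alpha(W)n_\alpha(W'),\qquad n_\alpha(W)\le\|W\|_2^2,\label{sub}\\
\av{W\star W'}=\av W\av{W'},\qquad n_\alpha(W\star W')\le K\,n_\alpha(W)n_\alpha(W').\label{star}
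\end{gather}
\end{lemma}
\proof Lemma~\ref{upper} and operator monotonicity give $L_{T+T'}^\alpha\le\kappa^\alpha L_T^\alpha\otimes L_{T'}^\alpha$, and a similar bound for $\wh L^{1-\alpha}$. The expression $\tr(W^*BWA)$ is non-decreasing in $A,B\ge0$. Since $L,\wh L\le\one$, we obtain~\eqref{sub}. Then~\eqref{star} follows from~\eqref{sub} and~\eqref{overlap}.\qed

\subsection{Proof of Theorem~\ref{main}}

{\bf Part (1)} Lemmas~\ref{dual} and~\ref{glue} give, for $T,T'\ge\tau$,
\[
Z_{T+\tau+T'}(\alpha)\ge K^{-1}Z_T(\alpha)Z_{T'}(\alpha).
\]
This holds for $\alpha\in\,]0,1[$, and by continuity on $[0,1]$. So the sequence $e_{T-\tau}(\alpha)-\log K$, $T\ge2\tau$, is superadditive. By Fekete's lemma the limit $e(\alpha)$ exists and
\begin{equation}\label{fekete}
e(\alpha)=\sup_{T\ge\tau}\frac{e_T(\alpha)-\log K}{T+\tau}\in\,]-\infty,0].
\end{equation}
As a supremum of continuous convex functions, $e$ is convex and lower semicontinuous. A finite convex function on $[0,1]$ is upper semicontinuous, so $e$ is continuous.

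\head{The main lower bound.} We now prove that, for all $s\in\rr$,
\begin{equation}\label{key}
\liminf_{T\to\infty}\frac1T\log\Har(\varrho_T,\e^{Ts}\wh\varrho_T)\ge-I(s).
\end{equation}
Let $\cS$ be the set of $(x,y)\in\rr^2$ for which there are $T\ge1$ and $W\in\cW_T$ with
\begin{equation}\label{witness}
\av W=1,\qquad Kn_0(W)\le\e^{(T+\tau)x},\qquad Kn_1(W)\le\e^{(T+\tau)y}.
\end{equation}
Since $\Har(\varrho_T,\lambda\wh\varrho_T)\le\min(1,\lambda)$, Lemma~\ref{dual}~(3) shows that $n_0(W),n_1(W)\ge1$ when $\av W=1$. Hence $\cS\subset[0,\infty[^2$. If $W\in\cW_T$ and $W'\in\cW_{T'}$ satisfy~\eqref{witness} for two points of $\cS$, then by~\eqref{star} $W\star W'$ does so for their average with weights $T+\tau$ and $T'+\tau$. By iteration $\cS$ contains a dense subset of the segment joining them. So the closure of $\cS$ is convex.

Let $W$ satisfy~\eqref{witness}. Write a large integer as $T'=m(T+\tau)+T''$ with $\tau\le T''<T+2\tau$. Join with $\star$ the $m$ copies of $W$ and one fixed $W''\in\cW_{T''}$ with $\av{W''}=1$. The result $W'\in\cW_{T'}$ has $\av{W'}=1$, $n_0(W')\le C\e^{T'x}$ and $n_1(W')\le C\e^{T'y}$, with $C$ independent of $T'$. By Lemma~\ref{dual}~(3), the left hand side of~\eqref{key} is at least $-\max(x,y-s)$. It is therefore at least
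\[
\sup_{(x,y)\in\cS}\ \min_{\alpha\in[0,1]}\big(\alpha s-(1-\alpha)x-\alpha y\big)=\min_{\alpha\in[0,1]}\big(\alpha s+\varphi(\alpha)\big),
\]
where $\varphi(\alpha)=\sup_{(x,y)\in\cS}(-(1-\alpha)x-\alpha y)$. The equality is the minimax theorem~\cite{Si}, applied to a bi-affine function on the product of the convex set $\overline\cS$ and a compact interval.

It remains to show that $\varphi\ge e$. The function $\varphi$ is finite and convex, hence upper semicontinuous, so it suffices to consider $\alpha\in\,]0,1[$. Since $\EE[\e^{-\sigma_T}]\le1$, the event $|\sigma_T|>uT$ contributes at most $\e^{-\alpha uT}+\e^{-(1-\alpha)uT}$ to $Z_T(\alpha)$. For a large fixed $u$ this is negligible, because $e(\alpha)>-\infty$. So for large $T$ there is an interval $S=[v,v+1]$ with $Z_T(\alpha;S)\ge Z_T(\alpha)/(CT)$. Take $W=W_S$ from Lemma~\ref{dual}~(2). By~\eqref{nalpha},
\[
n_0(W)\le\e^{-\alpha v}n_\alpha(W),\qquad n_1(W)\le\e^{(1-\alpha)(v+1)}n_\alpha(W).
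\]
Thus $n_0(W)^{1-\alpha}n_1(W)^\alpha\le\e CT/Z_T(\alpha)$, and
\[
\varphi(\alpha)\ge\frac{e_T(\alpha)-\log(\e CKT)}{T+\tau}.
\]
Letting $T\to\infty$ proves~\eqref{key}.

The proofs of Parts (2)--(5) use only Part (1), the bound~\eqref{key} and the symmetry~\eqref{theta}.

\head{Part (2)} By~\eqref{oneshot} and continuity, $\Err(\varrho_T,\e^{Ts}\wh\varrho_T)\le\e^{T\alpha s}Z_T(\alpha)$ for all $\alpha\in[0,1]$. The matching lower bound follows from~\eqref{oneshot} and~\eqref{key}.

\head{Part (3)} Set $s_r=-\inf_{\alpha\in]0,1]}(r+e(\alpha))/\alpha\in\,]-\infty,\infty]$. We must show that both exponents equal $-r-s_r$. Since $e$ is continuous, $I(s)>r$ if and only if $s<s_r$. For $s<s_r$, take optimal tests for $\Err(\varrho_T,\e^{Ts}\wh\varrho_T)$. By Part (2), their two error probabilities have exponents at most $-I(s)<-r$ and $-I(s)-s<-r-s$. Hence $\overline h(r)\le-r-s_r$.

Conversely, suppose that $s_r<\infty$, so that $I(s_r)\le r$. By Part (2), any tests satisfy
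\[
\tr\big(\varrho_T(\one-\Pi_T)\big)+\e^{Ts_r}\tr(\wh\varrho_T\Pi_T)\ge\e^{-Tr+o(T)}.
\]
For the tests allowed in the definition of $\underline h(r)$ the first term is negligible. Hence $\underline h(r)\ge-r-s_r$.

\head{Part (4)} Let $s\in O$ and $\delta>0$. The minimum defining $I(s)$ is attained at some $\alpha\in\,]0,1[$. In the expectation
\begin{equation}\label{harprob}
\Har(\varrho_T,\e^{Ts}\wh\varrho_T)=\EE\big[(1+\e^{\sigma_T-Ts})^{-1}\big]
\end{equation}
the integrand is at most $\min(1,\e^{Ts-\sigma_T})$. So the event $|\sigma_T-Ts|\ge T\delta$ contributes at most
\[
\e^{-T\delta\min(\alpha,1-\alpha)}\,\e^{T\alpha s}Z_T(\alpha),
\]
which is negligible by~\eqref{key}. It follows that $\PP(|\sigma_T-Ts|<T\delta)\ge\e^{-TI(s)+o(T)}$, which is the lower bound.

For the upper bound let $s^*=\sup O$, and note that $I$ is continuous and non-increasing. If $s^*<\infty$, use $\PP(\sigma_T\le Ts^*)\le\e^{T\alpha s^*}Z_T(\alpha)$ and optimize over $\alpha$. If $s^*=\infty$, use $\PP(\sigma_T<\infty)=Z_T(0)$ and $\lim_{s\to\infty}I(s)=-e(0)$.

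\head{Part (5)} By~\eqref{theta}, $\tr(P_p\wh P_q)=\tr(P_q\wh P_p)$, so $Z_T(\alpha)=Z_T(1-\alpha)$. The three statements follow.

\subsection{Proof of Proposition~\ref{prep}}

We mark with a prime the objects defined with $\rho'$. Lemma~\ref{dual} holds for them, and $\av W'=\tr(M(W)[\rho'])$. Since $\rho'\le\kappa\rho$ and $\rho'\le\kappa\wh\rho$, we have $L'\le\kappa L$ and $\wh L'\le\kappa\wh L$, hence $n_\alpha'\le\kappa n_\alpha$. Since $\tr\rho'=1$, we have $\av{W_*\otimes W}'=\av W$. The supremum over $W$ in Lemma~\ref{dual}~(3) gives equality, so~\eqref{sub} yields
\[
\Har(\varrho'_{T+\tau},\lambda\wh\varrho^{\,\prime}_{T+\tau})\ge K^{-1}\Har(\varrho_T,\lambda\wh\varrho_T)
\]
for all $\rho'$ and $\lambda$. With~\eqref{key}, this gives the lower bound uniformly in $\rho'$.

If $\rho'>0$, then also $n_\alpha\le Cn_\alpha'$. Choose $W_1\in\cW_\tau$ with $M(W_1)[Y_0]=\rho'$. Then $\av{W_1\otimes W}=\av W'$, so $Z_T'(\alpha)\le CZ_{T+\tau}(\alpha)$ by Lemma~\ref{dual} and~\eqref{sub}. The upper bound follows from~\eqref{oneshot}.

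\section{Output record: Proofs}\label{p-out}

We begin with two lemmas which compare the two records.

\begin{lemma}\label{pad}
Suppose that $\varrho_l\ge c\,\Pi\otimes\one_\cB$ for some $c>0$ and some projection $\Pi$ on $\cK^{\otimes l}$. Then, for all $T\ge1$,
\[
\varrho_{T+2l}\ge c^2\,\Pi\otimes\gamma_T\otimes\Pi\otimes\one_\cB.
\]
\end{lemma}
\proof Let $R[Y]=\rho^{-1/2}Y\rho^{-1/2}$, so that $R\ge\one$ on $\cB$. As in Lemma~\ref{upper}, $\varrho_{T+2l}$ is obtained from $\varrho_l\otimes\varrho_T\otimes\varrho_l$ by conjugation with the map $Y_1\otimes Y_2\otimes Y_3\mapsto Y_3R[Y_2]Y_1$. Bound the two outer factors from below by $c\,\Pi\otimes\one_\cB$. By~\eqref{units} the result is $c^2\,\Pi\otimes\tr_\cB(R\varrho_TR)\otimes\Pi\otimes\one_\cB$, and $\tr_\cB(R\varrho_TR)\ge\gamma_T$.\qed

\begin{lemma}\label{compare}
Under Assumptions {\rm(C)} and {\rm(D)} there are $C$ and $l_0$ such that $Z_T^\out(\alpha)\le CZ_{T+l_0}(\alpha)$ for all large $T$ and all $\alpha\in[0,1]$.
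\end{lemma}
\proof By continuity we may take $\alpha\in\,]0,1[$. Under the second alternative of (D), apply Lemma~\ref{pad} with $\Pi=\kb\xi\xi$ to both processes. The claim follows, with $l_0=2l$, from the monotonicity of $\tr(A^{1-\alpha}B^\alpha)$.

Suppose now that both processes are regular. For a matrix unit $b\in\cB$ set $X_b=(\one\otimes\bra b)X$. Negative powers are taken on supports. We first show that, uniformly in $\beta\in\,]0,1[$ and large $T$,
\begin{equation}\label{regular}
\gamma_T^\beta\le C\tr_\cB(\varrho_T^\beta)=C\sum_bX_bL^{\beta-1}X_b^*.
\end{equation}

(a) For a classical process $\varrho_T=\sum_\omega\kb\omega\omega\otimes\varrho_\omega$, and~\eqref{regular} follows from $(\tr\varrho_\omega)^\beta\le\tr(\varrho_\omega^\beta)$.

(b) Suppose that $\varrho_l>0$. Lemma~\ref{upper} gives $\gamma_{T+2l}\le\kappa^2\,\one\otimes\gamma_T\otimes\one$. So Lemma~\ref{pad}, with $\Pi=\one$, yields
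\begin{equation}\label{flat}
\varrho_T\ge c\,\gamma_T\otimes\one_\cB\qquad(T>2l)
\end{equation}
for some $c\in\,]0,1]$. Now~\eqref{regular} follows by operator monotonicity.

(c) Define $\widetilde X:\cc^{J^T}\otimes\cB\to\cK^{\otimes T}$ by $\widetilde X(x\otimes b)=X_bx$, and set $G_T=\widetilde X^*\widetilde X$. Then $\gamma_T=\widetilde X\widetilde X^*$, and the rank condition says that $G_l>0$. Exchanging the roles of letters and labels in $V$ gives another process with the same $\rho$. Its joint and output states are the complex conjugates of $G_T$ and $L_T$. It is of type (b), so~\eqref{flat} gives $G_T\ge c\,L_T\otimes\one_\cB$. The two sides have the same kernel, because each $X_b$ vanishes on the kernel of $L_T$. As $x\mapsto x^{\beta-1}$ is operator decreasing,
\[
\gamma_T^\beta=\widetilde XG_T^{\beta-1}\widetilde X^*\le c^{-1}\widetilde X(L_T^{\beta-1}\otimes\one_\cB)\widetilde X^*,
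\]
which is~\eqref{regular}.

Applying~\eqref{regular} to both processes, we get
\[
Z_T^\out(\alpha)\le C^2\sum_{b,b'}z_{b,b'},\qquad z_{b,b'}=\tr\big(X_bL^{-\alpha}X_b^*\wh X_{b'}\wh L^{\alpha-1}\wh X_{b'}^*\big).
\]
Fix $b=\kb xy$ and $b'=\kb{x'}{y'}$, and let $W=\wh L^{\alpha-1}\wh X_{b'}^*X_bL^{-\alpha}\in\cW_T$. Then $n_\alpha(W)=z_{b,b'}$ and
\[
z_{b,b'}=\tr(X_b^*\wh X_{b'}W)=\bra{x'}\,M(W)\big[\wh\rho^{\,1/2}\kb{y'}y\rho^{1/2}\big]\,\ket x.
\]
By Assumption (C) there are $W_1,W_2\in\cW_\tau$, depending only on $b$ and $b'$, such that $M(W_1)[Y_0]=\wh\rho^{\,1/2}\kb{y'}y\rho^{1/2}$ and $\tr(M(W_2)[Y])=\bra{x'}Y\ket x$ for all $Y$. So $z_{b,b'}=\av{W_1\otimes W\otimes W_2}$. Lemma~\ref{dual}~(1) and~\eqref{sub} give
\[
z_{b,b'}^2\le Z_{T+2\tau}(\alpha)\,\kappa^2\|W_1\|_2^2\|W_2\|_2^2\,z_{b,b'}.
\]
This proves the claim with $l_0=2\tau$.\qed

\subsection{Proof of Theorem~\ref{output}}

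{\bf Part (1)} The middle inequality in~\eqref{gibbs} is monotonicity under the partial trace. Together with Lemma~\ref{compare} it shows that $\frac1T\log Z_T^\out(\alpha)\to e(\alpha)$. By Lemma~\ref{upper}, $Z^\out_{T+T'}\le\kappa Z_T^\out Z_{T'}^\out$, so Fekete's lemma gives $Z_T^\out(\alpha)\ge\kappa^{-1}\e^{Te(\alpha)}$. By~\eqref{fekete}, $Z_T(\alpha)\le K\e^{Te(\alpha)}$. Since $e\le0$, the outer inequalities in~\eqref{gibbs} now follow from Lemma~\ref{compare}.

\head{Part (2)} We have just proved Part (1) of Theorem~\ref{main} for the output record. The bound~\eqref{key} holds for it because $\Har$ does not decrease under a partial trace. As noted there, the remaining parts follow.

\head{Part (3)} We work with the joint record. Fix $\alpha\in\,]0,1[$, and suppose that $a=-\partial^+e(\alpha)$ is smaller than $b=-\partial^-e(\alpha)$. Consider the probability measures on $\rr$ defined by
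\[
\nu_T(S)=Z_T(\alpha;TS)/Z_T(\alpha).
\]
We shall show that they keep a fixed amount of mass near $a$ and near $b$, and then near every point in between, which is impossible. Below, $C$ is the constant in~\eqref{gibbs}.

For $t\in\rr$ and large $T$ we have $\int\e^{-tx}\dd\nu_T(x)=Z_T(\alpha+t/T)/Z_T(\alpha)$. By~\eqref{gibbs} this is within a factor $C^2$ of $\exp\big(T(e(\alpha+t/T)-e(\alpha))\big)$, which tends to $\e^{-ta}$ if $t>0$ and to $\e^{-tb}$ if $t<0$. So the sequence $\nu_T$ is tight, exponential moments pass to the limit, and any limit point $\nu$ satisfies
\[
C^{-2}\le\int\e^{-t(x-a)}\dd\nu(x)\le C^2,\qquad C^{-2}\le\int\e^{t(x-b)}\dd\nu(x)\le C^2\qquad(t>0).
\]
Letting $t\to\infty$ shows that $\nu$ is carried by $[a,b]$ and has atoms of mass at least $C^{-2}$ at $a$ and $b$. Hence, for each $\delta>0$ and all large $T$,
\begin{equation}\label{atoms}
\nu_T(]a-\delta,a+\delta[)\ge\tfrac12C^{-2},\qquad\nu_T(]b-\delta,b+\delta[)\ge\tfrac12C^{-2}.
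\end{equation}

Let $u\in\,]0,1[$ and $x=ua+(1-u)b$. Write $T=T_1+\tau+T_2$ with $T_1=\lfloor uT\rfloor$. Let $W_1\in\cW_{T_1}$ and $W_2\in\cW_{T_2}$ be given by Lemma~\ref{dual}~(2) for the sets $T_1]a-\delta,a+\delta[$ and $T_2]b-\delta,b+\delta[$. By~\eqref{atoms} and~\eqref{gibbs}, $n_\alpha(W_i)\le2C^3\e^{-T_ie(\alpha)}$ for large $T$. If $\alpha+\eta\in\,]0,1[$, then~\eqref{nalpha} gives
\[
n_{\alpha+\eta}(W_1)\le\e^{T_1(\eta a+|\eta|\delta)}n_\alpha(W_1),\qquad n_{\alpha+\eta}(W_2)\le\e^{T_2(\eta b+|\eta|\delta)}n_\alpha(W_2).
\]
Note that $|T_1a+T_2b-Tx|\le(\tau+1)(|a|+|b|)$. By~\eqref{star} and~\eqref{gibbs}, $W=W_1\star W_2$ therefore satisfies $\av W=1$ and
\begin{equation}\label{mix}
Z_T(\alpha)\,n_{\alpha+\eta}(W)\le C_1\e^{T(\eta x+|\eta|\delta)},
\end{equation}
where $C_1$ does not depend on $u$, $\delta$, $\eta$ or $T$.

Let $S=T]x-2\delta,x+2\delta[$, and fix $\eta>0$ with $\alpha\pm\eta\in\,]0,1[$. By~\eqref{nalpha} and~\eqref{mix},
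\[
n_\alpha(W_{\rr\setminus S})\le\e^{-\eta T(x+2\delta)}n_{\alpha+\eta}(W)+\e^{\eta T(x-2\delta)}n_{\alpha-\eta}(W)\le\frac{2C_1\e^{-\eta\delta T}}{Z_T(\alpha)}.
\]
Lemma~\ref{dual}~(1), together with~\eqref{mix} for $\eta=0$, now gives
\[
1\le|\av{W_S}|+|\av{W_{\rr\setminus S}}|\le\big(C_1\nu_T(]x-2\delta,x+2\delta[)\big)^{1/2}+\big(2C_1\e^{-\eta\delta T}\big)^{1/2}.
\]
Thus $\liminf_T\nu_T(]x-2\delta,x+2\delta[)\ge1/C_1$ for every $x\in\,]a,b[$ and $\delta>0$. Taking more than $C_1$ disjoint intervals of this form, we reach a contradiction. So $a=b$.

\head{Part (4)} We work with the output record. Under (B), $\sigma_T$ is finite, $e(0)=0$, and $\EE[\sigma_T]=S_T:=S(\gamma_T|\wh\gamma_T)$. Let $a=-\partial^+e(0)$. Jensen's inequality gives $a\le\liminf_TS_T/T$. So we may assume that $a<\infty$, and it suffices to prove that $a\ge(S_m-\log\kappa)/m$ for every $m$.

We use the standard tests of Stein's lemma; compare~\cite{HP1,HP2}. Fix $m$ and $\delta>0$, and let $T=km$. Let $F$ be the spectral projection of $\gamma_m^{\otimes k}$ for the eigenvalues at least $\exp k(\tr(\gamma_m\log\gamma_m)-\delta)$. Let $\wh F$ be that of $\wh\gamma_m^{\otimes k}$ for the eigenvalues at most $\exp k(\tr(\gamma_m\log\wh\gamma_m)+\delta)$. The state $\gamma_T$ is supported in the common range of these two tensor powers, and its correlations decay exponentially. So Chebyshev's inequality gives $\tr(\gamma_TF)\to1$ and $\tr(\gamma_T\wh F)\to1$. The test $\Pi=\wh FF\wh F$ then satisfies $\tr(\gamma_T\Pi)\to1$ and, by Lemma~\ref{upper},
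\[
\tr(\wh\gamma_T\Pi)\le\kappa^k\,\|\wh F\wh\gamma_m^{\otimes k}\|\tr F\le\e^{-k(S_m-\log\kappa-2\delta)}.
\]
Let $s<(S_m-\log\kappa-2\delta)/m$. By~\eqref{harprob} and~\eqref{oneshot}, $\PP(\sigma_T\le Ts)\le2\Err(\gamma_T,\e^{Ts}\wh\gamma_T)\to0$.

By convexity $e(\alpha)\ge-a\alpha$. For $t>0$ and large $T=km$, \eqref{gibbs} and H\"older's inequality give
\[
C^{-1}\e^{-ta}\le\EE[\e^{-t\sigma_T/T}]\le\e^{-ts}+\PP(\sigma_T\le Ts)^{1-t/T}.
\]
Letting $k\to\infty$ and then $t\to\infty$, we obtain $a\ge s$, as required.

\subsection{Proof of Proposition~\ref{generic}}

For a time reversal, the $M_{j,k}$ are simultaneously similar to the maps $Y\mapsto\sum_aV_{\theta(a),k}^*YV_{a,j}^*$, which do not involve $\rho$. If the products of $\tau$ of these span all linear maps, then $V$ is primitive, so it has a unique invariant state, which is faithful~\cite{SPWC}. The ranks of $\varrho_l$ and $\gamma_l$ do not depend on $\rho>0$, and by~\eqref{theta} they are invariant under time reversal. Each property below is thus a lower bound on the rank of a matrix with real analytic entries, and is generic as soon as it holds for one example. For pairs, the same example is used for $V$ and $\wh V$.

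Let $U$ be the cyclic shift of a basis $\ket0,\dots,\ket{d-1}$ of $\cH$, and set
\[
G_1=U\big(\one-\tfrac12\kb00\big)^{1/2},\qquad G_2=2^{-1/2}\kb00.
\]
Then $G_1^*G_1+G_2^*G_2=\one$. The products of any fixed length at least $2d-1$ span $\cB$, since the operators $G_1^iG_2^jG_1^k$ with $j\ge1$ and $0\le i,k<d$ are non-zero multiples of all the matrix units. In the examples, the operators not listed are zero.

For (C), take $V_{a,j}=\ell^{-1/2}G_j$ for $j=1,2$.

If $N\le\ell/2$, use letters $(j,i)\in J\times\{1,2\}$ and take $V_{(j,i),j}=N^{-1/2}G_i$. Then $\gamma_l$ has rank $d^2N^l$ for $l=2d-1$.

If $N>\ell$, take the classical process in which one letter $a_0$ carries $\ell^{-1/2}G_1$ and $\ell^{-1/2}G_2$, and each other letter carries $\ell^{-1/2}\one$. Then $\Ran\varrho_l$ contains $\ket\omega\otimes\cB$ whenever $a_0$ occurs at least $2d-1$ times in $\omega$. For large $l$ its codimension is therefore smaller than $\ell^l/(2d^2)$. If this holds for both processes, the requirement $\xi\otimes\cB\subset\Ran\varrho_l\cap\Ran\wh\varrho_l$ imposes fewer than $\ell^l$ linear conditions on $\xi\in\cK^{\otimes l}$. So (D) holds.

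\section{Non-existence and uncomputability: Proofs}\label{p-neg}

It is convenient to drop the normalization. For a finite family $A=\{A_{a,j}\}$ of operators on a space with a given orthonormal basis, set
\[
\psi_{\bj,x,y}=\sum_\omega\bra xA_{\omega,\bj}\ket y\,\ket\omega,\qquad\Gamma_T[A]=\sum_{\bj,x,y}\kb{\psi_{\bj,x,y}}{\psi_{\bj,x,y}},
\]
where $\omega$ and $\bj$ have length $T$, and $x,y$ run over the basis. We first construct two families with an irregular error probability. We then embed an arbitrary pair of families in an admissible triple.

\subsection{Two phases and a side branch}

Let $\Sigma$ be a finite alphabet, $\{G_r\}_{r\in\Sigma}$ real square matrices acting on a space $\cal F$, and $u,v\in\cal F$ real vectors. For $w\in\Sigma^m$, $m\ge0$, set
\[
f(w)=\bra vG_{w_m}\cdots G_{w_1}\ket u.
\]
We use the alphabet $\{\mathsf a,\mathsf a',\mathsf b,\mathsf c,\mathsf d\}\cup\Sigma$. Each letter has a single label, which we omit from the notation. This label is the letter itself, except that $\mathsf a'$ has the label $\mathsf a$. So the environment does not distinguish $\mathsf a$ from $\mathsf a'$. Let $t=|\Sigma|^{-1/2}$. On $\cc^{\{0,1,2,3\}}\oplus\cal F$ and on $\cc^{\{1,2,3\}}$, respectively, define
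\[
\begin{array}{lll}
B_{\mathsf a}=\kb11,&B_{\mathsf a'}=\kb01+2\kb00,&B_{\mathsf b}=\kb21+\kb u0,\\[3pt]
B_r=t\,(\kb22+G_r),\quad&B_{\mathsf c}=\kb32+\kb3v,&B_{\mathsf d}=2\kb33,\\[9pt]
B'_{\mathsf a}=2\kb11,&B'_{\mathsf a'}=0,&B'_{\mathsf b}=\kb21,\\[3pt]
B'_r=t\kb22,&B'_{\mathsf c}=\kb32,&B'_{\mathsf d}=\kb33.
\end{array}
\]
Set $E_T=\Err(\Gamma_T[B],\Gamma_T[B'])$ and $H_T=\Har(\Gamma_T[B],\Gamma_T[B'])$, and let
\[
D_T=\max\Big(1,\max_{|w|<T}|f(w)|^{-2}\Big)\in[1,\infty].
\]

\begin{lemma}\label{core}
\begin{enumerate}[{\rm(1)}]
\item $\frac12\le H_T\le E_T\le48(T+1)^2\min(2^T,D_T)$.
\item If $|f(w)|\le2^{-T}$ for a word $w$ of length $m\le T-3$, then $H_T\ge2^{T-m-5}|\Sigma|^{-m}$.
\end{enumerate}
\end{lemma}
\proof Both operators are block diagonal, with one block for each word $\bj$ of labels. The block of $\Gamma_T[B']$ vanishes unless $\bj$ is a factor of a word $\mathsf a\cdots\mathsf a\,\mathsf b\,w\,\mathsf c\,\mathsf d\cdots\mathsf d$ with $w$ a word in $\Sigma$. Suppose that such a $\bj$ has $k$ letters $\mathsf a$, $m$ letters in $\Sigma$ and $l$ letters $\mathsf d$. Then this block is $4^kt^{2m}\kb\bj\bj$. Let $\Gamma_\bj$ be the block of $\Gamma_T[B]$, and let $E(\bj)$ be the contribution to $E_T$. The tests $\one$ and $\one-\kb\bj\bj$ give
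\[
E(\bj)\le\min\big(4^kt^{2m},\bra\bj\Gamma_\bj\ket\bj\big).
\]
If $k\ge1$, then $\bra\bj\Gamma_\bj\ket\bj=4^lt^{2m}$. Hence $E(\bj)\le2^Tt^{2m}$ in all cases, and $E(\bj)\le t^{2m}$ if $k=0$ or $l=0$.

It remains to consider $\bj=\mathsf a^k\mathsf bw\mathsf c\mathsf d^l$ with $k\ge1$. The final basis vector must be $3$, and the initial one $1$ or $0$. Omitting the common suffix $\mathsf bw\mathsf c\mathsf d^l$, we find $\Gamma_\bj=4^lt^{2m}(\kb\phi\phi+\kb{\phi'}{\phi'})$, where
\[
\phi=\ket{\mathsf a^k}+f(w)\sum_{i=1}^k2^{i-1}\ket{\mathsf a^{k-i}\mathsf a'^{\,i}},\qquad\phi'=f(w)2^k\ket{\mathsf a'^{\,k}}.
\]
Take as a test the projection onto the span of $\phi$ and $\ket{\mathsf a'^{\,k}}$. It gives
\[
E(\bj)\le\frac{4^kt^{2m}}{1+|f(w)|^2(4^{k-1}-1)/3}\le12\,t^{2m}D_T.
\]
A word $\bj$ is determined by $k$, $l$, the presence of $\mathsf b$ and of $\mathsf c$, and its part in $\Sigma^m$. Since $|\Sigma|^mt^{2m}=1$, summation yields the upper bound in Part (1). The block $\bj=\mathsf d^T$ gives $H_T\ge4^T/(4^T+1)\ge\frac12$.

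For Part (2), choose $k+l=T-m-2$ with $l\le k\le l+1$. Then $1\le\|\phi\|^2\le2$, and by monotonicity
\[
H_T\ge t^{2m}\Har\big(4^l\kb\phi\phi,4^k\kb{\mathsf a^k}{\mathsf a^k}\big)\ge\tfrac14t^{2m}4^l.
\]
Since $2l\ge T-m-3$, this is the claim.\qed

\subsection{Embedding in an irreducible process}

\begin{lemma}\label{embed}
Let $B$ and $B'$ be finite families of real matrices with the same alphabet, and define $H_T$ and $E_T$ as above. There are an admissible triple and constants $R,C>0$ such that, for all $T\ge1$,
\begin{equation}\label{transfer}
C^{-1}H_T\le R^T\Har(\gamma_T,\wh\gamma_T)\le R^T\Err(\gamma_T,\wh\gamma_T)\le C(E_T+1).
\end{equation}
If $B$ and $B'$ have algebraic entries, then $R$ and the entries of $V$ are real algebraic and can be computed from $B$ and $B'$.
\end{lemma}

\proof We construct a family $A$ and an involution $\theta$, and write $\wh A_{a,j}=A_{\theta(a),j}^*$. As in~\eqref{theta}, $\Gamma_T[\wh A]=\Theta_T\Gamma_T[A]\Theta_T$. We add link letters to obtain irreducibility, and guard letters to make every window containing a link easy to classify.

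\head{Step 1. Construction.} Let $\cH_0$ be the direct sum of the spaces of $B$ and $B'$. Obtain $\cH$ from it by adding three basis vectors $\mathsf i,\mathsf o,\mathsf n$. Let $J_0$ be the disjoint union of the label sets of $B$ and $B'$; its elements are the {\em core labels}. Let $\Lambda\ge1$ be an integer, to be chosen later. The letters and the non-zero operators are as follows.
\begin{itemize}
\item {\em Core letters.} These are the letters $b$ of $B$ and $B'$, and new letters $\theta(b)$. We set $A_{b,j}=B_{b,j}$ and $A_{\theta(b),k}=(B'_{b,k})^*$, extended by zero to $\cH$.
\item {\em Guard letters.} These are the triples $(j,x,y)$, where $j\in J_0$ and $x,y$ are basis vectors such that either $x=\mathsf o$ and $y\in\cH_0\oplus\cc\mathsf o$, or $y=\mathsf i$ and $x\in\cH_0\oplus\cc\mathsf i$. We set $A_{(j,x,y),j}=\Lambda\kb xy$. Their images under $\theta$ are new letters, the {\em mirror guards}.
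\item {\em Link letters.} These are the tuples $(U,U',\pm,x,y)$, where $U,U'$ are signed permutation matrices on $\cH$ and $x,y$ are basis vectors. We set $\theta(U,U',\pm,x,y)=(U,U',\mp,y,x)$. The {\em type} $(U,U',\pm)$ of such a letter is its label. Its operator is $\Lambda^{-1}\kb xy$ for the sign $+$, and $\Lambda^{-1}U\kb xyU'$ for the sign $-$.
\item {\em Noise labels.} Every letter $a$ listed above receives one further label of its own, with the operator $\Lambda^{-3}\kb{\mathsf n}{\mathsf n}$.
\end{itemize}
The family $\wh A$ has the same form, with guards and mirror guards exchanged, $\mathsf i$ and $\mathsf o$ exchanged, and other unitaries at the links. In Steps 3 and 4, $C$ denotes constants which are explicit in the sizes and norms of $B$ and $B'$, and do not depend on $\Lambda$ or $T$.

\head{Step 2. Normalization.} Because of the links, the map $Y\mapsto\sum A_{a,j}^*YA_{a,j}$ is positivity improving. Its spectral radius $R$ is thus a simple eigenvalue, with an eigenvector $g^2$ where $g>0$~\cite{EHK}. We normalize $\tr g^2=1$ and set $V_{a,j}=R^{-1/2}gA_{a,j}g^{-1}$. This family is normalized and primitive. Let $\rho>0$ be its invariant state. Since $Y\mapsto gYg^{-1}\rho^{1/2}$ is invertible, $R^T\gamma_T$ lies between two fixed positive multiples of $\Gamma_T[A]$. By~\eqref{theta} the same holds for $R^T\wh\gamma_T$ and $\Gamma_T[\wh A]$.

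The noise labels give $\Gamma_T[A]\ge\Lambda^{-6T}\one$. The maps $RM_{j,k}$ are simultaneously similar to $Y\mapsto\sum_a\wh A_{a,k}YA_{a,j}^*$. For $j=(U,U',+)$ and $k=(U,U',-)$ the latter map is $Y\mapsto\Lambda^{-2}\tr(U^*Y)U'^*$. Signed permutation matrices span $\cB$, so (C) holds with $\tau=1$. The triple is admissible.

Clearly $\Gamma_T[A]\ge\Gamma_T[B]$ and $\Gamma_T[\wh A]\ge\Gamma_T[B']$, which gives the first inequality in~\eqref{transfer}. We shall prove that
\begin{equation}\label{goal}
\Err(\Gamma_T[A],\Gamma_T[\wh A])\le2E_T+(C\Lambda^{-2})^T.
\end{equation}
Choosing $\Lambda^2\ge C$ then gives the last inequality in~\eqref{transfer}. All the operations involved are effective on real algebraic numbers.

Call the {\em pattern} of a word the list of positions and types of its link letters. A word of labels determines the pattern of all words in the support of $\psi_{\bj,x,y}$. So $\Gamma_T[A]$ and $\Gamma_T[\wh A]$ are block diagonal with respect to patterns. There are at most $C^T$ patterns, and we treat each of them separately.

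\head{Step 3. The empty pattern.} The product of an operator with a core label and one with a noise label vanishes, in either order. The words of noise labels add $\Lambda^{-6T}\one$ to both blocks, which increases $\Err$ by at most $C^T\Lambda^{-6T}$.

Consider the words of core labels. They cannot leave $\mathsf o$ or enter $\mathsf i$. So if $x,y\in\cH_0$, the vector $\psi_{\bj,x,y}$ involves only core letters. These vectors contribute $\Gamma_T[B]\oplus\Theta_T\Gamma_T[B']\Theta_T$ for $A$, and $\Gamma_T[B']\oplus\Theta_T\Gamma_T[B]\Theta_T$ for $\wh A$. The value of $\Err$ on this pair is $2E_T$. The other vectors of $A$ are supported by words with a guard and no mirror guard. Those of $\wh A$ are supported by words with a mirror guard and no guard. By orthogonality, they do not contribute to $\Err$.

\head{Step 4. Patterns with $k\ge1$ links.} The links cut the window into segments of lengths $m_0,\dots,m_k\ge0$, with sum $T-k$. A word of the pattern is given by the contents $\omega^{(i)}$ of the segments and by the indices $x_i,y_i$ of the links, $1\le i\le k$. So the block acts on $\cK_0\otimes\cdots\otimes\cK_k$, where $\cK_i$ has the basis $(x_i,\omega^{(i)},y_{i+1})$, with $x_0$ and $y_{k+1}$ omitted.

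For any label, the operator at the $i$-th link has the form $\Lambda^{-1}S_i\kb{x_i}{y_i}S_i'$ with contractions $S_i,S_i'$. For the link label these are unitaries fixed by the pattern. Hence each vector $\psi_{\bj,x,y}$ of the block factorizes as $\Lambda^{-k}\chi_0\otimes\cdots\otimes\chi_k$, with
\[
\chi_i(x_i,\omega^{(i)},y_{i+1})=\bra{y_{i+1}}S'_{i+1}\,A_{\omega^{(i)},\bj^{(i)}}\,S_i\ket{x_i}.
\]
Here $S_0\ket{x_0}$ stands for $\ket y$, and $\bra{y_{k+1}}S_{k+1}'$ for $\bra x$.

Suppose that $m_i\ge1$ and that a noise label occurs in the $i$-th segment or at an adjacent link. Then $\chi_i=0$ unless all labels of the segment are noise labels, so $\|\chi_i\|\le\Lambda^{-3m_i}$. Let $\Pi_i$ be the projection onto the span of all the other possible vectors $\chi_i$, and let $\Pi_i=\one$ if $m_i=0$. These vectors have norm at most $C^{m_i+1}\Lambda^{m_i}$. There are at most $C^T$ triples $(\bj,x,y)$, so the block of $\Gamma_T[A]$ is bounded above by
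\begin{equation}\label{blockbound}
C^T\Lambda^{-2k}\bigotimes_{i=0}^k\big(\Lambda^{m_i}\Pi_i+\Lambda^{-3m_i}\one\big)^2.
\end{equation}
The same holds for $\wh A$, with projections $\wh\Pi_i$.

Let $Q$ be the projection of $\cK_i$ onto the words $\omega^{(i)}$ made of core letters. We claim that, with $m=m_i$,
\begin{equation}\label{guard}
\|Q\Pi_i\|\le(C/\Lambda)^m.
\end{equation}
This is trivial for $m=0$. Let $m\ge1$ and $\chi\in\Ran\Pi_i$, and suppose first that $i<k$. Undo the unitary $S'_{i+1}$ on the index $y_{i+1}$ and, if $i\ge1$, fix the value of $x_i$. Both operations commute with $Q$. We may thus assume that
\[
\chi=\sum_{\bj\in J_0^m}\sum_\omega\ket\omega\otimes A_{\omega,\bj}h_\bj,\qquad h_\bj\in\cH.
\]
Let $h_\bj^0$ be the component of $h_\bj$ in $\cH_0$. Then $\|Q\chi\|\le C^m\max_\bj\|h_\bj^0\|$. On the other hand, for a basis vector $z\in\cH_0$, the word $(j_1,\mathsf o,z)(j_2,\mathsf o,\mathsf o)\cdots(j_m,\mathsf o,\mathsf o)$ occurs only for the labels $\bj$. Its coefficient in $\chi$ is $\Lambda^m\av{z,h_\bj}\,\mathsf o$. Hence $\|\chi\|\ge\Lambda^m\max_\bj\|h_\bj^0\|$, which proves~\eqref{guard}. If $i=k$, undo the unitary $S_k$ on the index $x_k$, so that $\chi=\sum_{\bj,\omega}\ket\omega\otimes\bra{h_\bj}A_{\omega,\bj}$. The same argument applies, with the words $(j_1,\mathsf i,\mathsf i)\cdots(j_{m-1},\mathsf i,\mathsf i)(j_m,z,\mathsf i)$.

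The bound~\eqref{guard} holds for $\wh\Pi_i$ as well. The range of $\Pi_i$ involves no mirror guard, and that of $\wh\Pi_i$ no guard. So $\Pi_i\wh\Pi_i=\Pi_iQ\wh\Pi_i$, and
\[
\tr(\Pi_i\wh\Pi_i)\le\|\Pi_i\wh\Pi_i\|^2\dim\cK_i\le C^{m_i+1}\Lambda^{-4m_i}.
\]
By~\eqref{blockbound} and~\eqref{oneshot} with $\alpha=\frac12$, the contribution of the pattern to $\Err$ is at most
\[
C^T\Lambda^{-2k}\prod_{i=0}^k\Big(\Lambda^{2m_i}\tr(\Pi_i\wh\Pi_i)+3\Lambda^{-2m_i}\dim\cK_i\Big)\le C^T\Lambda^{-2T}.
\]
Summing over the patterns proves~\eqref{goal}.\qed

\subsection{Proof of Theorem~\ref{negative}}

We apply Lemma~\ref{embed} to the families of Lemma~\ref{core}, for two choices of $f$.

\head{Part (1)} Let $\vartheta$ be an irrational number whose continued fraction denominators satisfy $q_{n+1}\ge4\cdot2^{q_n^2}$. Let $\Sigma$ have one letter, acting on $\cc^2$ as the rotation by $\pi\vartheta$, and choose $u,v$ so that $f(w)=\sin(\pi(|w|+1)\vartheta)$. The distance from $q\vartheta$ to the integers is at most $1/q_{n+1}$ for $q=q_n$, and at least $1/(2q_n)$ for $1\le q<q_n$.

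For $T=q_n-1$ we thus have $D_T\le(T+1)^2$. For $T=q_n^2$, the word of length $q_n-1$ satisfies $|f(w)|\le2^{-T}$. By Lemma~\ref{core} and~\eqref{transfer}, both $\frac1T\log\Err(\gamma_T,\wh\gamma_T)$ and $\frac1T\log\Har(\gamma_T,\wh\gamma_T)$ have lower limit $-\log R$ and upper limit $\log2-\log R$. In particular $\overline c-\underline c=\log2$.

By~\eqref{harprob}, $\Har(\gamma_T,\wh\gamma_T)$ is within a factor $2$ of $\EE[\e^{-\max(0,\sigma_T)}]$. The variables $\frac1T\sigma_T$ take values in a compact interval. If they satisfied a Large Deviation Principle, Varadhan's lemma~\cite[Theorem~4.3.1]{DZ} would imply that $\frac1T\log\Har(\gamma_T,\wh\gamma_T)$ converges. It does not.

\head{Part (2)} An instance of the Post correspondence problem consists of two morphisms $h_1,h_2$ from words in $\Sigma$ to words in $\{1,2\}$. It is undecidable whether $h_1(w)=h_2(w)$ for some non-empty $w$~\cite{Po}. Let $k_i(w)$ be the integer whose base $3$ expansion is $h_i(w)$. This integer determines $h_i(w)$, and $k_i(wr)=3^{|h_i(r)|}k_i(w)+k_i(r)$. Let $\iota(w)$ be $1$ for the empty word and $0$ otherwise. Appending a letter $r$ acts on the vector $(k_1(w),k_2(w),1,\iota(w))$ by an integer matrix $G_r$. With $u=(0,0,1,1)$ and $v=(1,-1,0,1)$,
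\[
f(w)=k_1(w)-k_2(w)+\iota(w).
\]
This function takes integer values, and its zeros are the solutions of the instance.

If there is a solution, Lemma~\ref{core} shows that $\frac1T\log H_T$ and $\frac1T\log E_T$ tend to $\log2$. If there is none, then $D_T=1$ and they tend to $0$. By Lemma~\ref{embed}, we can compute from the instance a number $R$ and an admissible triple with real algebraic entries whose Chernoff exponent exists. It equals $\log2-\log R$ in the first case and $-\log R$ in the second. Since $\log2>\frac23$, an approximation within $\frac13$ would decide the instance.

\end{document}
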